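\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CB}{\mathcal{C}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title[The modular matrix without contour deformation]
{The modular matrix of elliptic hypergeometric integrals
without contour deformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Felder, Stevens, and Varchenko expressed the action of the modular group
on $sl_2$ conformal blocks on the torus with one marked point in terms of
Macdonald polynomials at roots of unity. We give a simpler proof of their
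formula. A growth estimate shows that the sine transform of the
$S$-matrix is a band matrix. Polynomial interpolation and a Gauss sum then
determine it.
\end{abstract}
\maketitle

\section{Introduction}
On an elliptic curve with one marked point, the conformal blocks of the
$sl_2$ WZW model form a finite dimensional space of solutions of the
Knizhnik--Zamolodchikov--Bernard (KZB) heat equation. The modular group
acts projectively on this space \cite{EK}. If the marked point carries the
representation of dimension $2p+1$, conformal blocks can be written as
$p$-fold integrals along the period $1$ of the curve \cite{FV}. Kirillov
\cite{K} described the equivalence class of the modular action by means of
tensor categories. Felder, Stevens, and Varchenko \cite{FSV} found the
matrices themselves in a basis of integrals. The entries of
$S\colon\tau\mapsto-1/\tau$ are values of Macdonald polynomials of type
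$A_1$; see Theorem \ref{main} below.

The difficulty is that $S$ turns integrals along the period $1$ into
integrals along the period $\tau$. In \cite{FSV}, following Felder and
Silvotti \cite{FS}, the variables are moved back one at a time by the
Stokes theorem. This requires integrals over mixed cycles, the monodromy
of the integrand along their boundaries, and three inductions. The first
shows that certain mixed integrals vanish, the second produces a sum
formula for the coefficients, and the third identifies the sums with
Macdonald polynomials. Hara \cite{H} carries out the recursion with nested
contours and obtains $S$ as a Fourier matrix times a power of a
two-diagonal matrix. His argument also needs the mixed cycles, the
monodromy, and an inductive vanishing theorem.

We prove the formula without moving a contour. The basic integrals have
distinct orders of decay as $\tau\to i\infty$. A bound on the absolute
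value of the integrand therefore shows that the integrals along $\tau$ are
triangular with respect to this basis. The translation $\la\mapsto\la+\tau$
reverses the order of the basis, so they are triangular in the opposite
direction too. This leaves $p+1$ unknowns in each row of $S$. They satisfy
$p$ independent linear equations, whose solution is a divided difference,
that is, the $p$-th power of the shift operator. The relation $TSTST=S$
fixes the remaining factor. No mixed cycles or monodromy factors occur, and
none of the three inductions is needed.

We take as known the facts that are needed to state the theorem: the
dimension and modular invariance of the space of conformal blocks, and the
fact that the integrals lie in it. We also use three classical formulas:
the Morris integral, the quadratic Gauss sum, and the shift formula of
Askey and Ismail. No lemma of \cite{FSV} is assumed. The elementary
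transformation rules in Section \ref{s3}, and the proof of linear
independence by leading terms, follow \cite{FSV,FSV2}. The integration by
parts which gives a meaning to the divergent integrals is modeled on
Aomoto's \cite{A}; see \cite{Su} for a general study of such
continuations. Characterizing a function by finitely many linear conditions
in the spectral variable is familiar from Baker--Akhiezer functions
\cite{CV,ES}. The use of the shift operator together with Gaussians is due
to Cherednik \cite{Ch}.

\section{Conformal Blocks and the Modular Group}
Fix integers $p\geq0$ and $\ka\geq2p+2$, and write
\[
q^x=e^{\pi ix/\ka},\qquad \{x\}=q^x-q^{-x}.
\]
For $\Im\tau>0$ and $Q=e^{2\pi i\tau}$, the normalized Jacobi theta
function is
\begin{equation}\label{prod}
E(t,\tau)=\frac{\vartheta_1(t,\tau)}{\vartheta_1'(0,\tau)}
=\frac{\sin\pi t}{\pi}\prod_{r\geq1}
\frac{(1-Q^re^{2\pi it})(1-Q^re^{-2\pi it})}{(1-Q^r)^2}.
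\end{equation}
We often omit the argument $\tau$. The space $\CB$ of conformal blocks
consists of the holomorphic solutions $u(\la,\tau)$ of
\[
2\pi i\ka\,\partial_\tau u=\partial_\la^2u
+p(p+1)\bigl(\partial_\la^2\log E(\la,\tau)\bigr)u
\]
which vanish to order at least $p+1$ at $\la\in\Z+\tau\Z$ and satisfy
\[
u(\la+2)=u(\la),\quad u(\la+2\tau)=e^{-2\pi i\ka(\la+\tau)}u(\la),\quad
u(-\la)=(-1)^{p+1}u(\la).
\]
With $\nu=\frac12+\frac{p(p+1)}{\ka}$ and $0<\arg\tau<\pi$, define
\begin{align*}
Tu&=u(\la,\tau+1),&
Su&=e^{-\pi i\ka\la^2/2\tau}\,\tau^{-\nu}\,u(\la/\tau,-1/\tau),\\
Au&=u(\la+1,\tau),&
Bu&=e^{\pi i\ka(\la+\tau/2)}\,u(\la+\tau,\tau).
\end{align*}

\begin{thm}[see \cite{EK}]\label{ek}
The space $\CB$ has dimension $\ka-2p-1$ and is preserved by $T$ and $S$.
\end{thm}

\begin{lemma}\label{rel}
On $\CB$, the operator $S^2$ is a nonzero scalar, and $TSTST=S$.
\end{lemma}
\begin{proof}
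Substitution gives $S^2u=e^{-\pi i\nu}u(-\la,\tau)$. It also shows that
$TSTSTu$ is $u(\la/\tau,-1/\tau)$ multiplied by
\[
(\tau+1)^{-\nu}\Bigl(\frac{\tau}{\tau+1}\Bigr)^{-\nu}
\exp\Bigl(-\frac{\pi i\ka\la^2}{2}
\Bigl(\frac1{\tau+1}+\frac1{\tau(\tau+1)}\Bigr)\Bigr)
=\tau^{-\nu}e^{-\pi i\ka\la^2/2\tau}.\qedhere
\]
\end{proof}

\section{Elliptic Hypergeometric Integrals}\label{s3}
For $t=(t_1,\dots,t_p)$, put $\Sigma=t_1+\dots+t_p$. For $n\in\Z$ and
$\la\notin\Z+\tau\Z$, set
\begin{gather*}
\theta_n(z,\tau)=\sum_{l\in n+2\ka\Z}e^{\pi ilz+\pi il^2\tau/2\ka},\qquad
\sigma_\la(s,\tau)=\frac{E(\la-s)}{E(\la)E(s)},\\
\Psi_n(t)=\Psi_n(t;\la,\tau)
=\theta_n\Bigl(\la+\frac{2\Sigma}{\ka}\Bigr)\prod_{j=1}^p\sigma_\la(t_j).
\end{gather*}
Let $\Delta=\{1\geq t_1\geq\dots\geq t_p\geq0\}$. The integrals in question are
\begin{gather*}
J_n(\la,\tau)=\int_\Delta\Psi_n(t)\prod_jE(t_j)^{a}
\prod_{j<k}E(t_j-t_k)^{2/\ka}\,dt\;\Big|_{a=-2p/\ka},\\
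u_n(\la,\tau)=J_n(\la,\tau)+(-1)^{p+1}J_n(-\la,\tau).
\end{gather*}
The powers are positive for imaginary $\tau$ and continuous in $\tau$. The
integral converges for $\Re a>0$, and its value at $a=-2p/\ka$ is defined
by analytic continuation. For $p=0$ there is no integration. In \cite{FSV},
$u_n$ is denoted by $u^{[p]}_{\ka,n}$.

\begin{thm}[\cite{FV}]\label{fv}
We have $u_n\in\CB$ for every $n\in\Z$.
\end{thm}

We first check that the continuation exists and can be estimated by the
size of the integrand. Call a function $f(t)$ \emph{admissible} if it is
holomorphic in a tube $|\Im t_j|<\epsilon$ and is unchanged when $1$ is
added to one variable and subtracted from another. Let $\|f\|_\delta$ be
the supremum of $|f|$ over the points whose coordinates are within $\delta$
of $[0,1]$. Put
\begin{gather*}
\xi(s)=\cot\pi s-i=\frac{e^{-\pi is}}{\sin\pi s},\qquad
\omega=\prod_j(\sin\pi t_j)^a\prod_{j<k}|\sin\pi(t_j-t_k)|^{2/\ka},\\
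M_r(f)=\int_{[0,1]^p}\omega\,f\,\xi(t_1)\cdots\xi(t_r)\,dt,
\qquad 0\leq r\leq p.
\end{gather*}

\begin{lemma}\label{reg}
Let $f$ be symmetric and admissible. Then $M_p(f)$ extends meromorphically
to $\Re a>-1$ and is regular at $a=-2p/\ka$. Its value $M(f)$ at this point
satisfies
\[
|M(f)|\leq C\delta^{-p}\|f\|_\delta,\qquad 0<\delta<\min(\epsilon,1),
\]
where $C$ depends only on $p$ and $\ka$.
\end{lemma}
\begin{proof}
Let $f$ be admissible and symmetric in $t_1,\dots,t_r$. Write
$\xi_j=\xi(t_j)$, and let $f^{jr}$ be $f$ with $t_j$ and $t_r$ exchanged.
For $\Re a>1$, the integral of
$\partial_{t_r}(\omega f\xi_1\cdots\xi_{r-1})$ over the cube is zero, and
\[
\frac1\pi\,\partial_{t_r}\log\omega
=a(\xi_r+i)+\frac2\ka\sum_{j\neq r}\cot\pi(t_r-t_j).
\]
Symmetrize the $j$-th term of the sum in $t_j,t_r$. For $j<r$, use
$(\xi_j-\xi_r)\cot\pi(t_r-t_j)=\xi_j\xi_r+i\xi_j+i\xi_r$. The result is
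\begin{gather*}
\Bigl(a+\frac{r-1}{\ka}\Bigr)M_r(f)=-M_{r-1}(\tilde f),\\
\tilde f=\frac{\partial_{t_r}f}{\pi}+i\Bigl(a+\frac{2r-2}{\ka}\Bigr)f
+\frac1\ka\sum_{j>r}(f-f^{jr})\cot\pi(t_r-t_j).
\end{gather*}
Since $f-f^{jr}$ vanishes when $t_r-t_j\in\Z$, the function $\tilde f$ is
admissible. It is symmetric in $t_1,\dots,t_{r-1}$. Cauchy's estimate and
the maximum principle in $t_r$ give
$\|\tilde f\|_{\delta/2}\leq C\delta^{-1}\|f\|_\delta$ for bounded $a$.
After $p$ steps we reach $M_0$, which converges absolutely for $\Re a>-1$.
Finally, $-2p/\ka>-1$, and none of the factors $a+(r-1)/\ka$ vanishes at
$a=-2p/\ka$.
\end{proof}

By \eqref{prod}, the function $F(s)=E(s)/\sin\pi s$ has an even
$1$-periodic logarithm in the strip $|\Im s|<\Im\tau$. Hence
\begin{equation}\label{fn}
J_n=M(f_n),\qquad
f_n=\frac{\Psi_n(t)}{p!}\prod_j\frac{F(t_j)^{-2p/\ka}}{\xi(t_j)}
\prod_{j<k}F(t_j-t_k)^{2/\ka},
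\end{equation}
where $f_n$ is symmetric and admissible with $\epsilon=\frac12\Im\tau$. We
have set $a=-2p/\ka$ in the powers of $F$. This is allowed because the
formula obtained in the proof is holomorphic in parameters. The linear form
$M$ does not depend on $\la$, $\tau$, or $n$.

It is convenient to rescale the integrals and put $v_n=q^{-pn}u_n$.

\begin{lemma}\label{sym}
We have $v_n=q^{-pn}J_n-q^{pn}J_{-n}$, and
\[
Tv_n=q^{n^2/2}v_n,\qquad Av_n=(-1)^nv_n,\qquad Bv_n=(-1)^{p+1}v_{\ka-n}.
\]
\end{lemma}
\begin{proof}
The function $\sigma_\la(s)$ is $1$-periodic in $\la$, $s$, and $\tau$. It
satisfies $\sigma_{\la+\tau}(s)=e^{2\pi is}\sigma_\la(s)$ and
$\sigma_{-\la}(-s)=-\sigma_\la(s)$. Together with the series for
$\theta_n$, this gives, for fixed $t$,
\begin{equation}\label{psi}
T\Psi_n=q^{n^2/2}\Psi_n,\qquad A\Psi_n=(-1)^n\Psi_n,\qquad
B\Psi_n=\Psi_{n+\ka},
\end{equation}
as well as $\Psi_n(1-t_p,\dots,1-t_1;-\la)=(-1)^pq^{2pn}\Psi_{-n}(t;\la)$.
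Since $E(1-s)=E(s)$, the last identity yields
$J_n(-\la)=(-1)^pq^{2pn}J_{-n}(\la)$. This is the first claim. The others
follow from \eqref{psi}, since $F$ is unchanged by $\tau\mapsto\tau+1$ and
$J_{n+2\ka}=J_n$.
\end{proof}

Next we apply $S$. Put $R(s)=E(\tau s)/(\tau\sin\pi s)$ and
\begin{gather*}
g_l=\frac{\Psi_l(\tau t)}{p!}\prod_j\frac{R(t_j)^{-2p/\ka}}{\xi(t_j)}
\prod_{j<k}R(t_j-t_k)^{2/\ka},\\
K_l=\tau^{p-\nu}\sqrt{-i\tau/2\ka}\;M(g_l),\qquad
w_x=K_{-x-p}-K_{x-p}\quad(1\leq x\leq\ka-1).
\end{gather*}
The powers of $R$ are positive at $s=0$, and the square root has positive
real part. The $K_l$ are the integrals along the period $\tau$.

\begin{lemma}\label{sv}
The functions $w_x$ belong to $\CB$ and satisfy
\begin{gather}\label{sine}
Sv_n=\sum_{x=1}^{\ka-1}\{nx\}\,w_x,\qquad
w_x=-\frac1{2\ka}\sum_{n=1}^{\ka-1}\{nx\}\,Sv_n,\\
\notag Aw_x=(-1)^{x-p}w_x,\qquad Bw_x=-w_{\ka-x}.
\end{gather}
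\end{lemma}
\begin{proof}
The classical transformation formulas for theta functions read
\begin{gather*}
F(s,-1/\tau)=e^{\pi i\tau s^2}R(s),\qquad
\sigma_{\la/\tau}(s,-1/\tau)=\tau e^{-2\pi i\la s}\sigma_\la(\tau s,\tau),\\
\theta_n(z/\tau,-1/\tau)=\sqrt{-i\tau/2\ka}\;e^{\pi i\ka z^2/2\tau}
\sum_{l\bmod2\ka}q^{-ln}\theta_l(z,\tau).
\end{gather*}
Insert them into \eqref{fn}, with $z=\la+2\tau\Sigma/\ka$. The exponential
factors depending on $t$ cancel, because
$\sum_{j<k}(t_j-t_k)^2=p\sum_jt_j^2-\Sigma^2$. We get
\[
f_n(t;\la/\tau,-1/\tau)=\tau^p\sqrt{-i\tau/2\ka}\;e^{\pi i\ka\la^2/2\tau}
\sum_{l\bmod2\ka}q^{-ln}g_l(t).
\]
By Fourier inversion each $g_l$ is admissible, so $K_l$ is defined, and
$SJ_n=\sum_lq^{-ln}K_l$. Lemma \ref{sym} now gives
$Sv_n=-\sum_l\{n(l+p)\}K_l$, which is the first formula in \eqref{sine}.
The second is the inverse sine transform. It shows that $w_x\in\CB$, by
Theorems \ref{ek} and \ref{fv}. Finally, \eqref{psi} gives
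$AK_l=(-1)^lK_l$ and $BK_l=K_{l+\ka}$.
\end{proof}

\section{Orders of Decay and the Band Property}
In this section $\la\notin\Z$ is fixed, $\tau=iY$, and $Y\to+\infty$.
Constants may depend on $\la$. Let $I=\{p+1,\dots,\ka-p-1\}$.

\begin{lemma}\label{lead}
For $1\leq n\leq\ka-1$, the function $e^{\pi Yn^2/2\ka}u_n(\la,iY)$ has a
limit $U_n(\la)$. If $n\in I$, then $U_n$ is not identically zero.
\end{lemma}
\begin{proof}
In \eqref{fn}, we have $F\to1/\pi$,
$\sigma_\la(s)\to\pi(\cot\pi s-\cot\pi\la)$, and
$e^{\pi Yn^2/2\ka}\theta_{\pm n}(z)\to e^{\pm\pi inz}$. The rescaled
functions $f_{\pm n}$ converge locally uniformly, so Lemma \ref{reg} lets
us pass to the limit:
\[
U_n(\la)=e^{\pi in\la}L_n(\cot\pi\la)
-q^{2pn}e^{-\pi in\la}L_{-n}(\cot\pi\la),
\]
where $L_{\pm n}$ are polynomials. As $\la\to-i\infty$, the function
$e^{-\pi in\la}U_n(\la)$ tends to $L_n(i)$, which is a nonzero multiple of
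$M(e^{2\pi in\Sigma/\ka})$. The Morris integral \cite[Section 1]{FW} states
that, for $\Re(\alpha+\beta)>-1$ and $b>0$,
\begin{multline*}
\int_{[0,1]^p}\prod_je^{\pi i(\alpha-\beta)(t_j-\frac12)}
(2\sin\pi t_j)^{\alpha+\beta}\prod_{j<k}|2\sin\pi(t_j-t_k)|^{2b}\,dt\\
=\prod_{j=0}^{p-1}\frac{\Gamma(1+\alpha+\beta+jb)\,\Gamma(1+(j+1)b)}
{\Gamma(1+\alpha+jb)\,\Gamma(1+\beta+jb)\,\Gamma(1+b)}.
\end{multline*}
Take $\alpha=\frac a2+\frac n\ka-1$, $\beta=\frac a2-\frac n\ka$,
$b=\frac1\ka$, and continue to $a=-2p/\ka$. Then $L_n(i)$ is a nonzero
multiple of
\[
\prod_{j=0}^{p-1}\frac{\Gamma\bigl(\frac{j-2p}{\ka}\bigr)}
{\Gamma\bigl(\frac{n-p+j}{\ka}\bigr)\,
\Gamma\bigl(\frac{\ka-n-p+j}{\ka}\bigr)},
\]
which is finite and nonzero for $n\in I$.
\end{proof}

\begin{corollary}\label{basis}
\leavevmode
\begin{enumerate}
\item The functions $v_m$, $m\in I$, form a basis of $\CB$.
\item Suppose that $\sum_{m\in I}c_mv_m=O(Y^Ne^{-\pi Yr^2/2\ka})$ for every
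$\la\notin\Z$, with some $N$ and $r\geq0$. Then $c_m=0$ for $m<r$.
\item We have $v_n=v_{\ka-n}=0$ for $1\leq n\leq p$.
\end{enumerate}
\end{corollary}
\begin{proof}
If $m$ is the least index with $c_m\neq0$, the sum has exact order
$e^{-\pi Ym^2/2\ka}$ for some $\la$. This proves (2) and linear
independence, and Theorem \ref{ek} gives (1). For $1\leq n\leq p$, apply
(2) to $v_{\ka-n}\in\CB$ with $r=\ka-n$. Since $r$ exceeds every element of
$I$, we get $v_{\ka-n}=0$. Then $v_n=\pm Bv_{\ka-n}=0$.
\end{proof}

The next estimate takes the place of the Stokes theorem.

\begin{lemma}\label{decay}
For $p\leq x\leq\ka-1$, we have $w_x=O(Y^Ne^{-\pi Y(x-p)^2/2\ka})$ for some
$N$.
\end{lemma}
\begin{proof}
By Lemma \ref{reg} with $\delta=1/(4Y)$, it suffices to prove such a bound
for $g_{\pm x-p}(t)$ when $|t_j-y_j|\leq\delta$ for all $j$, with
$y\in[0,1]^p$. By symmetry we may take $y\in\Delta$.

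Let $s$ be one of the numbers $t_j$ or $t_j-t_k$, and let $d\leq Y$ be the
distance from $\tau s$ to the nearest of $0,\tau,-\tau$. Since
$|\Re\tau s|\leq\frac12$ and $|\Im\tau s|\leq Y+\frac12$, formula
\eqref{prod} shows that $|E(\tau s)|$ is within constant factors of
$e^{\pi Y|\Re s|}\min(1,d)$. Also, $|\tau\sin\pi s|$ is within constant
factors of $d$. Therefore
\[
(CY)^{-1}\leq|R(s)|\,e^{-\pi Y|\Re s|}\leq C.
\]
Formula \eqref{prod} also gives $E(\la-\tau t_j)=O(e^{\pi Yy_j})$, so that
\[
\frac{\sigma_\la(\tau t_j)}{\xi(t_j)}
=\frac{e^{\pi it_j}E(\la-\tau t_j)}{\tau E(\la)R(t_j)}=O(1).
\]
Hence the term with index $l$ in the theta series contributes at most
$CY^Ne^{C|l|}e^{-\pi Y\varphi_l(y)/2\ka}$, where
\[
\varphi_l(y)=l^2+4(l+p)\sum_jy_j-4\sum_{j<k}(y_j-y_k).
\]
The function $\varphi_l$ is affine. At the vertex of $\Delta$ with $r$
coordinates equal to $1$, where $0\leq r\leq p$, its value is
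\[
l^2+4(l+p)r-4r(p-r)=(l+2r)^2.
\]
The indices which occur satisfy $l+p\equiv\pm x\pmod{2\ka}$, so
$|l+p|\geq x\geq p$. Thus $\varphi_l\geq(|l+p|-p)^2$ on $\Delta$. Summing
over $|l+p|\geq x$ gives the bound.
\end{proof}

\begin{proposition}\label{band}
Write $w_x=\sum_{m\in I}c_m(x)v_m$. Then $c_m(x)=0$ unless $x$ is one of
the $p+1$ numbers $m-p,\,m-p+2,\,\dots,\,m+p$.
\end{proposition}
\begin{proof}
Lemma \ref{decay} and Corollary \ref{basis}(2) give $c_m(x)=0$ for $x>m+p$.
Applying $B$ gives $c_m(x)=\pm c_{\ka-m}(\ka-x)$, so $c_m(x)=0$ also for
$x<m-p$. Applying $A$ gives $c_m(x)=0$ unless $x\equiv m+p\pmod2$.
\end{proof}

\section{Macdonald Polynomials and Divided Differences}
For generic $q$ and an integer $k\geq0$, the Macdonald polynomials
$P^{(k)}_n(x)$ of type $A_1$ are the even Laurent polynomials in $q^x$
which are orthogonal for the constant term pairing with weight
$\prod_{j=0}^{k-1}(1-q^{2(j+x)})(1-q^{2(j-x)})$. They are normalized by
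$P^{(k)}_0=1$ and $P^{(k)}_n=q^{nx}+q^{-nx}+\text{lower terms}$. In
particular,
\[
\chi_n(x):=P^{(1)}_{n-1}(x)=\{nx\}/\{x\}
\]
is a polynomial of degree $n-1$ in $q^x+q^{-x}$. The shift operator is
\[
Dg(x)=\frac{g(x-1)-g(x+1)}{\{x\}}.
\]

\begin{thm}[\cite{AI}]
For $n\geq1$ and $k\geq0$, $DP^{(k)}_n=(q^{-n}-q^n)P^{(k+1)}_{n-1}$.
\end{thm}

Thus $D^p\chi_n=0$ for $1\leq n\leq p$, while for $n>p$
\begin{equation}\label{mac}
D^p\chi_n=\prod_{j=1}^p(q^{-n+j}-q^{n-j})\;P^{(p+1)}_{n-p-1}.
\end{equation}
At $q=e^{\pi i/\ka}$ and $n\in I$ the product is nonzero, so the polynomial
on the right is defined there by specialization. We also need the Gaussian
$\gamma(x)=q^{-x^2/2}$, for which the definition of $D$ gives
\begin{equation}\label{gauss}
D\gamma=q^{-1/2}\gamma.
\end{equation}

Let $g$ be a function on $\{1,\dots,\ka-1\}$. The quantity $\{x\}$ does not
vanish on this set, so $D^pg(m)$ is defined for $m\in I$.

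\begin{lemma}\label{interp}
Let $m\in I$. A linear combination of $g(m-p)$, $g(m-p+2)$, \dots, $g(m+p)$
which vanishes for $g=\chi_1,\dots,\chi_p$ is a constant multiple of
$D^pg(m)$.
\end{lemma}
\begin{proof}
The functions $\chi_1,\dots,\chi_p$ span the polynomials of degree less
than $p$ in $2\cos(\pi x/\ka)$, and this variable takes distinct values at
the $p+1$ points. By Vandermonde's determinant, the combinations in
question form a one-dimensional space. The form $D^pg(m)$ belongs to it,
and is nonzero by \eqref{gauss}.
\end{proof}

\section{The Matrices of the Modular Transformations}
For $n\in I$, write $Tu_n=\sum_{m\in I}t_{m,n}u_m$ and
$Su_n=\sum_{m\in I}s_{m,n}u_m$.

\begin{thm}[\cite{FSV}]\label{main}
The functions $u_n$, $p+1\leq n\leq\ka-p-1$, form a basis of $\CB$, in
which $t_{m,n}=q^{n^2/2}\delta_{mn}$ and
\[
s_{m,n}=\frac{e^{-\frac{\pi i}4}}{\sqrt{2\ka}}\,
q^{p(n-m)-\frac{p(p+1)}2}(q^{-m}-q^m)
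\prod_{j=1}^p(q^{-n+j}-q^{n-j})\;P^{(p+1)}_{n-p-1}(m).
\]
\end{thm}
\begin{proof}
The claims about the basis and about $T$ are contained in Corollary
\ref{basis} and Lemma \ref{sym}.

For $m\in I$, consider the linear form $g\mapsto\sum_x\{x\}g(x)c_m(x)$. By
Proposition \ref{band}, it involves only $g(m-p),g(m-p+2),\dots,g(m+p)$. By
\eqref{sine}, its value at $\chi_n$ is the coefficient of $v_m$ in $Sv_n$.
This is zero for $1\leq n\leq p$, since then $v_n=0$. Lemma \ref{interp}
therefore gives constants $d_m$ such that, for every $g$,
\begin{equation}\label{key}
\sum_{x=1}^{\ka-1}\{x\}\,g(x)\,w_x=\sum_{m\in I}d_m\,D^pg(m)\,v_m.
\end{equation}

To find $d_m$, put $v=\sum_{n=1}^{\ka-1}\{n\}v_n=\sum_{m\in I}\{m\}v_m$. By
\eqref{sine}, $Sv=-2\ka w_1$, and by Proposition \ref{band}, $w_1$ is a
multiple of $v_{p+1}$. Hence $TSv=q^{(p+1)^2/2}Sv$. Apply the identity
$TSTST=S$ to $Sv$ and cancel the scalar $S^2$. This gives
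$q^{(p+1)^2/2}\,TSTv=v$, that is,
\begin{equation}\label{one}
STv=q^{-(p+1)^2/2}\sum_{m\in I}\{m\}\,\gamma(m)\,v_m.
\end{equation}
We now compute $STv$ in a second way. The quadratic Gauss sum is
$G=\sum_{n\bmod2\ka}q^{n^2/2}=e^{\pi i/4}\sqrt{2\ka}$, and completing the
square gives
\[
\sum_{n=1}^{\ka-1}q^{n^2/2}\{n\}\{nx\}
=G\bigl(\gamma(x+1)-\gamma(x-1)\bigr)=-Gq^{-1/2}\{x\}\gamma(x).
\]
Using \eqref{sine}, then \eqref{key} and \eqref{gauss}, we obtain
\[
STv=-Gq^{-1/2}\sum_{x=1}^{\ka-1}\{x\}\gamma(x)w_x
=-Gq^{-(p+1)/2}\sum_{m\in I}d_m\gamma(m)v_m.
\]
Comparison with \eqref{one} yields $d_m=-G^{-1}q^{-p(p+1)/2}\{m\}$.

Finally, for $g=\chi_n$ the left side of \eqref{key} is $Sv_n$. Since
$u_n=q^{pn}v_n$, we have $s_{m,n}=q^{p(n-m)}d_m\,D^p\chi_n(m)$. By
\eqref{mac}, this is the stated formula.
\end{proof}

\begin{example}
For $p=1$, the theorem reads
\[
s_{m,n}=\frac{e^{-\frac{\pi i}4}}{\sqrt{2\ka}}\,q^{n-m-1}
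\bigl(\chi_n(m+1)-\chi_n(m-1)\bigr).
\]
If $\ka=4$, the only entry is $s_{2,2}=i$. In this case $\CB$ is spanned by
$\vartheta_1(\la,\tau)^2$, and Jacobi's transformation formula confirms
that $S\vartheta_1^2=i\vartheta_1^2$.
\end{example}

\end{document}
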